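\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Gromov--Witten Obstructions to Decomposing Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang's soft decomposition conjecture predicts that a $K$-equivalence breaks up into ordinary flops after symplectic deformation. We disprove it in dimension four, the lowest dimension possible, and in every higher dimension. The counterexamples are birational smooth minimal models which no sequence of symplectic deformations and ordinary flops can connect. We also prove that, given any finite list of further local models, some flop of Calabi--Yau manifolds fails to deform into a flop built from these models and ordinary ones. The two obstructions count (i) pairs of flopping curves which meet, and (ii) flopping curves with very unbalanced normal bundle.
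\end{abstract}

\maketitle

\section{Introduction}

A flop of smooth threefolds can be complicated, but a small perturbation of the almost complex structure turns it into a disjoint union of Atiyah flops. This paper concerns the corresponding statement in higher dimensions. We start by recalling what has been conjectured.

\subsection{$K$-Equivalence and Ordinary Flops}

Two complex projective manifolds $X$, $X'$ are \emph{$K$-equivalent} if there are birational morphisms from a third one to $X$ and $X'$ under which $K_X$ and $K_{X'}$ have the same pullback. Birational smooth minimal models, and in particular birational Calabi--Yau manifolds, are $K$-equivalent.

The basic example is the \emph{ordinary $\PP^r$-flop}. Here $X$ contains a $\PP^r$-bundle $Z\to S$ whose normal bundle restricts to $\cO(-1)^{r+1}$ on each fiber, and there is a morphism to a projective variety $\bar X$ which contracts precisely these fibers. One obtains $X'$ by blowing up $Z$ and blowing down the other ruling of the exceptional divisor. The fourth of C.-L.~Wang's conjectures on $K$-equivalence \cite{Wang:ICCM} says that, symplectically, there are no other examples.

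\begin{conjecture}[Soft Decomposition]\label{conj:Wang}
After symplectic deformation, every $K$-equivalence decomposes into ordinary flops.
\end{conjecture}

The model for the conjecture is dimension three. There a $K$-equivalence is a composition of flops \cite{Kollar,Kawamata:DK}, and each flop deforms into ordinary ones \cite{Friedman,Wilson,Li-Ruan}. This is how Li and Ruan proved that threefold flops preserve quantum cohomology. In higher dimensions, Huybrechts showed that birational hyperk\"ahler manifolds are deformation equivalent \cite{Huybrechts}. The conjecture also holds at the level of rational complex cobordism, by Totaro's description of the flop ideal \cite{Totaro} and the invariance of the elliptic genus \cite{Wang:elliptic,Borisov-Libgober}. Ordinary flops preserve quantum cohomology \cite{LLW,LLQW}, so the conjecture would reduce the invariance of quantum cohomology under $K$-equivalence to the symplectic version of that result.

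\subsection{Flops of Symplectic Manifolds}\label{sec:definitions}

We now fix the meaning of the terms in Conjecture~\ref{conj:Wang}. Dimensions are complex dimensions, and curve classes are taken in $H_2(-;\ZZ)$ modulo torsion. A \emph{tamed manifold} is a closed almost complex manifold $(M,J)$ such that some symplectic form tames $J$. \emph{Deformation equivalence} is generated by isomorphisms and by paths $(J_t,\omega_t)$ in which $\omega_t$ tames $J_t$. A \emph{sphere} is a non-constant $J$-holomorphic map $u\colon\PP^1\to M$. We write $D_u$ for the linearized Cauchy--Riemann operator on $u^*TM$.

The part of the contraction $X\to\bar X$ is played by the pullback of an ample class. Call $w\in H^2(M;\RR)$ a \emph{wall} if it is non-negative on every sphere and vanishes on at least one. The spheres on which it vanishes are \emph{contracted}. A wall is \emph{ordinary} if there are finitely many disjoint closed almost complex submanifolds $Z_i\subset M$, and pseudoholomorphic fiber bundles $\rho_i\colon Z_i\to S_i$ with fiber $\PP^{r_i}$, $r_i\geq1$, such that:
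\begin{enumerate}
\item the contracted spheres are exactly those which lie in a fiber of some $\rho_i$;
\item for each line $u$ in a fiber of $\rho_i$, the operator induced by $D_u$ on $u^*(TM/TZ_i)$ is the Dolbeault operator of a bundle isomorphic to $\cO(-1)^{r_i+1}$.
\end{enumerate}
An \emph{ordinary flop} of tamed manifolds starts from an ordinary wall and replaces each $Z_i$ as above. All that we use about it is that its source has an ordinary wall. Projective ordinary flops are examples. The bases $S_i$ need not be complex manifolds, and the ranks $r_i$ may differ. We read Conjecture~\ref{conj:Wang} within the symplectic category, allowing a new deformation before and after each flop. Surgeries which pass through non-symplectic manifolds, or which are not supported on a wall, are not considered here.

\subsection{Failure in Dimension Four}

Our first result is:

\begin{theorem}\label{thm:main}
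For every $n\geq4$ there are smooth projective $n$-folds $X$ and $X'$, with nef and big canonical classes and related by a single flop, such that:
\begin{enumerate}
\item no tamed manifold deformation equivalent to $X$ has an ordinary wall;
\item $X$ and $X'$ are not deformation equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}
No sequence of deformations and ordinary flops leads from $X$ to $X'$. Conjecture~\ref{conj:Wang} is therefore false in every dimension $n\geq4$.
\end{corollary}

The examples are built from Calabi--Yau manifolds. Let
\[
V_n\subset\PP^n\times\PP^n
\]
be a general complete intersection of $n-1$ divisors of bidegree $(1,1)$ and one of bidegree $(2,2)$. The second projection has degree two, and its covering involution $\sigma\colon V_n\dashrightarrow V_n$ is a flop. The threefold $V_3$ was studied by Oguiso \cite{Oguiso}; see also \cite{BCLR}.

\begin{theorem}\label{thm:CY}
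Let $n\geq4$. No tamed manifold deformation equivalent to $V_n$ has an ordinary wall, and no deformation equivalence from $V_n$ to itself acts on $H^2$ as $\sigma$ does.
\end{theorem}

\subsection{Longer Lists of Flops}\label{sec:lists}

One might hope to repair the conjecture by admitting a few more kinds of flops. Define a \emph{local model} to be a projective, small, crepant birational morphism $Y\to\bar Y$, with $Y$ smooth and quasi-projective, together with the relatively ample line bundle $A$ which specifies the flop. The singularities of $\bar Y$ need not be isolated, and the fibers may be singular or reducible. The total spaces of $\cO(-1)^{r+1}\to\PP^r$ for $r\geq1$, and of $T^*\PP^r$ for $r\geq2$, are the \emph{ordinary} and \emph{Mukai} models.

A wall $w$ on $M$ is \emph{built from} a collection of local models if every contracted sphere has a neighborhood carrying a pseudoholomorphic submersion, constant on the sphere, with the following property. The level set containing the sphere is biholomorphic to a neighborhood of a fiber $F$ of one of the models; the sphere lies in $F$; $w|_F=0$; and the class of a taming form restricts on $F$ to a multiple of $c_1(A)$.

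Let $H\in H^2(V_n)$ be the hyperplane class of the second factor. This is the wall of $\sigma$.

\begin{theorem}\label{thm:list}
Let $\mathcal L$ be a finite set of local models. For all sufficiently large $n$, there is no deformation of $V_n$ on which $H$ is a wall built from $\mathcal L$ together with the ordinary and Mukai models of all ranks.
\end{theorem}

\noindent Thus $\sigma$ does not deform into a flop assembled from these pieces. Unlike the previous two theorems, this one concerns a single deformation rather than a sequence of deformations and flops.

\section{The Proof of Theorems~\ref{thm:main} and~\ref{thm:CY}}

The argument has two parts. We attach to a curve class a Gromov--Witten number which an ordinary wall forces to vanish, and we then calculate this number in our examples.

\subsection{Conventions}

We use only genus-zero Gromov--Witten invariants, with descendants, and only the following standard facts about them \cite{Fukaya-Ono,Li-Tian,McDuff-Salamon}. They are preserved by deformation equivalence. They vanish if the moduli space of stable maps is empty. If all unmarked stable maps of the given class are simple spheres $u$ with $D_u$ surjective, then they are integrals over the moduli space itself.

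\subsection{Meeting Numbers}

Let $M$ be a tamed manifold of dimension $n\geq 4$, and let $\gamma$ be a curve class with $c_1\cdot\gamma=0$. The space of one-pointed stable maps of class $\gamma$ has virtual dimension $n-2$. Let
\[
N_\gamma\in H^4(M;\QQ)
\]
be Poincar\'e dual to the image of its virtual class under evaluation. For $\eta\in H^2(M;\QQ)$ with $\eta\cdot\gamma=0$, put
\begin{equation}\label{eq:mu}
\mu(\gamma,\eta)=\int_M N_\gamma\,\big(N_\gamma+c_2(M)\big)\,\eta^{n-4}.
\end{equation}
This is a deformation invariant. For an indecomposable class on a Calabi--Yau fourfold it is the meeting invariant $m_{\gamma,\gamma}$ of Klemm and Pandharipande \cite{Klemm-Pandharipande}, a virtual count of ordered pairs of distinct incident curves of class $\gamma$. The definition is theirs. Its relevance here is that distinct fibers of an ordinary $\PP^1$-flop never meet.

\begin{proposition}\label{pro:obstruction}
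Let $X$ be a projective manifold of dimension $n\geq4$, and let $\gamma_1,\dots,\gamma_s$ be curve classes on which $c_1$ vanishes. Suppose that every effective class on which $c_1$ vanishes is a non-negative integer combination of the $\gamma_j$, and that for each $j$ we have $\mu(\gamma_j,\eta_j)\neq0$ for some $\eta_j$. Then no tamed manifold deformation equivalent to $X$ has an ordinary wall.
\end{proposition}

\subsection{Conclusion of the Proof}

Write $V=V_n$, and let $D$ and $H$ be the hyperplane classes of the first and second factors. By the Lefschetz theorem they form a basis of $H^2(V;\ZZ)$. Let $\gamma$, $\gamma^\dagger$ be the dual basis, so that $D\cdot\gamma=1$ and $H\cdot\gamma=0$.

\begin{proposition}\label{pro:V}
We have $\sigma^*H=H$, $\sigma^*D=2nH-D$, and
\[
\mu(\gamma,H)=\mu(\gamma^\dagger,D)=12\binom{n+2}{4}.
\]
\end{proposition}

\begin{proposition}\label{pro:X}
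For $n\geq4$ there are smooth projective $n$-folds $X$, $X'$ with nef and big canonical classes which are related by a flop and are not deformation equivalent. The effective classes on $X$ with $c_1=0$ are the positive multiples of a single class $\gamma$, and $\mu(\gamma,\eta)=24\binom{n+2}{4}$ for a suitable $\eta$.
\end{proposition}

Theorem~\ref{thm:main} follows from Propositions~\ref{pro:obstruction} and~\ref{pro:X}. Since $D$ and $H$ are nef, every effective class on $V$ is a non-negative combination of $\gamma$ and $\gamma^\dagger$. So the first assertion of Theorem~\ref{thm:CY} follows from Propositions~\ref{pro:obstruction} and~\ref{pro:V}. For the second, note that $\sigma$ sends $\gamma$ to $-\gamma$. We have $N_\gamma\neq0$, whereas $N_{-\gamma}=0$ because $-\gamma$ is not effective.

Proposition~\ref{pro:obstruction} is proved in \S\ref{sec:ordinary}, and Propositions~\ref{pro:V} and~\ref{pro:X} in \S\ref{sec:examples}. Theorem~\ref{thm:list} needs a different invariant, and is proved in \S\ref{sec:jumping}.

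\section{Ordinary Walls}\label{sec:ordinary}

In this section $(M,J)$ has dimension $n\geq4$, is tamed by $\omega$, and has an ordinary wall $w$. Let $\ell_i$ be the class of a line in a fiber of $\rho_i$, and let $\ell$ be one of the classes $\ell_i$ of least $\omega$-area.

\subsection{Lines in the Fibers}

\begin{lemma}\label{lem:lines}
We have $c_1\cdot\ell=0$, and some two-point invariant of class $\ell$ is non-zero. Moreover
\[
N_\ell=\sum_{i\,:\,\ell_i=\ell,\ r_i=1}[Z_i].
\]
\end{lemma}

\begin{proof}
Consider a stable map of class $\ell$. As $w\cdot\ell=0$ and $w$ is a wall, all its non-constant components are contracted. So each has class a positive multiple of some $\ell_i$. By the choice of $\ell$ there is only one such component, and it is a line in a fiber of some $\rho_i$ with $\ell_i=\ell$.

Let $u$ be such a line, and drop the index $i$. The operator $D_u$ preserves the filtration of $u^*TM$ induced by $T_{Z/S}\subset TZ\subset TM$. On the graded pieces it induces the Dolbeault operators of
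\begin{align*}
\cO(2)\oplus\cO(1)^{r-1}, && \cO^{n-2r-1}, && \cO(-1)^{r+1}.
\end{align*}
Thus $c_1\cdot\ell=0$, and $D_u$ is surjective. Scaling the antilinear part of $D_u$ to zero does not alter the graded pieces. Hence the moduli space, which is a union of Grassmann bundles over the $S_i$, carries its complex orientation.

The two-pointed moduli space maps with degree one onto the union of the $Z_i\times_{S_i}Z_i$ with $\ell_i=\ell$. These are almost complex submanifolds of $M\times M$ of dimension $n-1$, so $(\omega\oplus\omega)^{n-1}$ has positive integral over each of them. This gives a non-zero two-point invariant. The one-pointed moduli space over $S_i$ has dimension $n-2$ and maps to $Z_i$, which has dimension $n-r_i-1$. It contributes zero if $r_i\geq2$, and it maps isomorphically to $Z_i$ if $r_i=1$.
\end{proof}

\subsection{Vanishing of the Meeting Number}

\begin{lemma}\label{lem:vanishing}
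We have $\mu(\ell,\eta)=0$ for every $\eta$ with $\eta\cdot\ell=0$.
\end{lemma}

\begin{proof}
Let $\rho\colon Z\to S$ be one of the $\PP^1$-bundles occurring in $N_\ell$, and let $\nu$ be its normal bundle. Since the $Z_i$ are disjoint, it suffices to show that
\begin{equation}\label{eq:local}
\int_Z\big(c_2(\nu)+c_2(M)\big)\,\eta^{n-4}=0.
\end{equation}
Write $\equiv$ for congruence modulo $\rho^*H^4(S;\QQ)$, and put $h=\frac12c_1(T_{Z/S})$. Then $h^2\equiv0$, because $4h^2$ is pulled back from the Pontryagin class of the $SO(3)$-bundle defining $Z$. By Leray--Hirsch,
\begin{align*}
c_1(\nu)=-2h+a, && c_1(Z)=2h+e,
\end{align*}
where $a$ and $e=\rho^*c_1(S)$ come from $S$. The bundle $\operatorname{End}\nu$ is holomorphically trivial on every fiber of $\rho$, so it is pulled back from $S$. This gives $4c_2(\nu)\equiv c_1(\nu)^2$, that is, $c_2(\nu)\equiv-ha$. Also $c_2(Z)\equiv2he$, and so
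\[
c_2(M)|_Z=c_2(Z)+c_1(Z)c_1(\nu)+c_2(\nu)\equiv2he+(2ha-2he)-ha=ha.
\]
Therefore $c_2(\nu)+c_2(M)|_Z$ is pulled back from $S$. So is $\eta|_Z$, since $\eta\cdot\ell=0$. The integrand in \eqref{eq:local} thus comes from a manifold of smaller dimension than $Z$, and the integral vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:obstruction}]
Suppose that $M$ is deformation equivalent to $X$. Each $N_{\gamma_j}$ is non-zero, so each $\gamma_j$ is represented by a $J$-holomorphic stable map. Hence $\omega\cdot\gamma_j>0$ and $w\cdot\gamma_j\geq0$.

By Lemma~\ref{lem:lines} the class $\ell$ is effective on $X$, and so $\ell=\sum a_j\gamma_j$ with $a_j\in\ZZ_{\geq0}$. Choose $j$ with $a_j>0$. From $w\cdot\ell=0$ we get $w\cdot\gamma_j=0$. A stable map of class $\gamma_j$ is therefore made of contracted spheres, and $\omega\cdot\gamma_j\geq\omega\cdot\ell$. This forces $\ell=\gamma_j$, which contradicts Lemma~\ref{lem:vanishing}.
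\end{proof}

\section{The Examples}\label{sec:examples}

\subsection{The Flop of $V$}\label{sec:flop}

The class of $V$ in $\PP^n\times\PP^n$ is $2(D+H)^n$. From this and adjunction,
\begin{align}\label{eq:numbers}
\int_VD^iH^{n-i}=2\binom ni, && c_1(V)=0, && c_2(V)=D^2+(n+3)DH+H^2.
\end{align}
Let $p\colon V\to\PP^n$ be the second projection. At a point $y$ of the base, the equations of $V$ give a linear map $l_y\colon\CC^{n+1}\to\CC^{n-1}$ and a symmetric bilinear form $q_y$ on $\CC^{n+1}$. The fiber $p^{-1}(y)$ is the zero locus of $q_y$ in $\PP(\ker l_y)$.

For fixed $y$, the pair $(l_y,q_y)$ takes all values as the equations vary. So for general $V$ the locus where $\dim\ker l_y=c+2$ has codimension at least $c(c+2)$. The locus where in addition $q_y$ vanishes on $\ker l_y$ has codimension at least $c(c+2)+\binom{c+3}{2}$. The fiber has dimension $c+1$ over the second locus, and dimension $c$ over the rest of the first. Consequently
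\begin{equation}\label{eq:small}
\operatorname{codim}\,\{y:\dim p^{-1}(y)\geq d\}\geq2d+1\qquad\text{for all }d\geq1.
\end{equation}

Let $V\to\bar V\to\PP^n$ be the Stein factorization of $p$. The second map has degree two, and $\sigma$ is induced by its covering involution $\bar\sigma$. Let $V^\circ\subset V$ be the union of the finite fibers of $p$. By \eqref{eq:small} its complement has codimension at least two, and $\sigma$ restricts to an automorphism of $V^\circ$. Clearly $\sigma^*H=H$. On $V^\circ$ we have $D+\sigma^*D=p^*p_*D$, and $p_*D$ has degree $2n$ by \eqref{eq:numbers}. Hence $\sigma^*D=2nH-D$.

\subsection{The Flopping Lines}\label{sec:flopping_lines}

A curve of class $\gamma$ is a line $\PP(\Lambda)\times\{y\}$, where $\Lambda\subset\CC^{n+1}$ is a plane on which $l_y$ and $q_y$ vanish. The moduli space $\cM$ of such lines is the zero scheme of a general section of a globally generated bundle of rank $2n+1$ on $\operatorname{Gr}(2,n+1)\times\PP^n$. It is therefore smooth of the expected dimension $n-3$, and $D_u$ is surjective for each line $u$. Let $\cC\to\cM$ be the universal line.

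\begin{proof}[Proof of Proposition~\ref{pro:V}]
The action of $\sigma$ was found above. By symmetry it remains to compute $\mu(\gamma,H)$.

Lines in $\PP^n\times\{y\}$ through a point $(x,y)\in V$ form the bundle $\PP(Q)\to V$ of one-dimensional subspaces of $Q=\cO^{n+1}/\cO(-D)$. Let $t$ be its tautological hyperplane class. Since $1/c(Q)=1-D$, pushforward to $V$ sends $t^{n-1}$ to $1$, sends $t^n$ to $-D$, and annihilates all other powers of $t$.

Inside $\PP(Q)$, the manifold $\cC$ is the zero scheme of a section of a bundle of rank $n+1$. Each linear equation contributes the Chern root $t+H$, and the quadratic equation contributes the roots $t+D+2H$ and $2t+2H$. So $N_\gamma$ is the pushforward of $2(t+H)^n(t+D+2H)$, which is
\begin{equation}\label{eq:N}
N_\gamma=-2D^2-4DH+n(n+3)H^2.
\end{equation}
Using \eqref{eq:numbers} we find:
\begin{align}\label{eq:degrees}
\int_VN_\gamma H^{n-2}=0, &&
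\int_VN_\gamma DH^{n-3}=8\binom{n+2}{3}, &&
\int_VN_\gamma D^2H^{n-4}=20\binom{n+2}{4}.
\end{align}
Now $N_\gamma+c_2(V)=-D^2+(n-1)DH+(n^2+3n+1)H^2$, and therefore
\[
\mu(\gamma,H)=-20\binom{n+2}{4}+8(n-1)\binom{n+2}{3}=12\binom{n+2}{4}.\qedhere
\]
\end{proof}

\begin{remark}
For $n=4$ the value $180$ can be seen directly. The locus where $\dim\ker l_y=3$ is a curve of degree $10$ in $\PP^4$, and along it the kernel bundle has degree $-15$. The fibers of $p$ over this curve are conics, whose discriminant has degree $6\cdot10+2\cdot15=90$. Each of the $90$ singular conics gives two ordered pairs of incident lines.
\end{remark}

\begin{remark}
For $n=4$ it does not help to allow Mukai flops as well. The center of such a flop is a plane $P$ with $c_2\cdot P=-3$. If $D$ and $H$ have degrees $a$ and $b$ on a line of $P$, then \eqref{eq:numbers} gives $c_2\cdot P=(a-b)^2+9ab$. But $-3$ is not a square modulo $9$.
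\end{remark}

\subsection{The Minimal Models}

The two sides of $\sigma$ are abstractly isomorphic. We destroy this symmetry by blowing up a curve, and then make the canonical class nef by passing to a double cover.

Let $C\subset V$ be the intersection of $n-1$ general members of $|D+H|$. It is a smooth connected curve contained in $V^\circ$. Put $C'=\sigma(C)$. By \eqref{eq:numbers} and the formula for $\sigma^*$,
\begin{align}\label{eq:slopes}
\frac{D\cdot C}{H\cdot C}=1, && \frac{D\cdot C'}{H\cdot C'}=2n-1.
\end{align}
Let $U$ and $U'$ be the blow-ups of $V$ along $C$ and $C'$, and let $\bar U$ be the blow-up of $\bar V$ along the image of $C$. Denote each of the exceptional divisors by $E$. There are small morphisms $U\to\bar U\leftarrow U'$, the second defined using $\bar\sigma$.

Choose $m$ so large that $mH-E$ and $L=mH-(n-1)E$ are very ample on $\bar U$. Let $\bar X\to\bar U$ be the double cover branched along a general divisor $\bar B\in|2L|$, and set
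\begin{align*}
X=\bar X\times_{\bar U}U, && X'=\bar X\times_{\bar U}U'.
\end{align*}
These are smooth by Bertini's theorem. We use the same letters for classes and for their pullbacks. As $K_U=(n-2)E$, we have
\[
K_X=mH-E,
\]
and likewise for $X'$. Both canonical classes are thus pulled back from one ample class on $\bar X$, and $X\to\bar X\leftarrow X'$ is a flop. The next two lemmas apply equally to $X$ and $X'$.

\begin{lemma}\label{lem:H2}
The classes $D$, $H$, $E$ form a basis of $H^2(X;\QQ)$.
\end{lemma}

\begin{proof}
They form a basis of $H^2(U;\QQ)$, which is the part invariant under the covering involution. The anti-invariant part is $H^2_c(U\setminus B,\mathbb L)$, where $B$ is the branch divisor and $\mathbb L$ is a local system of rank one. The map $U\setminus B\to\bar U\setminus\bar B$ is proper, is small by \eqref{eq:small}, and has affine target. So the direct image of $\mathbb L[n]$ is a perverse sheaf on an affine variety. Artin vanishing \cite[\S4.1]{BBD} now gives $H^i_c(U\setminus B,\mathbb L)=0$ for $i<n$.
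\end{proof}

The fibers of $X\to\bar X$ are fibers of $U\to\bar U$, so the flopping lines lift to $X$. We again write $\gamma$ for their class. It satisfies $D\cdot\gamma=1$ and $H\cdot\gamma=E\cdot\gamma=0$.

\begin{lemma}\label{lem:cover}
The effective classes on $X$ with $c_1=0$ are the positive multiples of $\gamma$. The class $N_\gamma$ on $X$ is the pullback of \eqref{eq:N}, it satisfies $N_\gamma E=0$, and $\mu(\gamma,H)=24\binom{n+2}{4}$.
\end{lemma}

\begin{proof}
A curve on which $K_X$ vanishes is contracted in $\bar X$. So it has degree zero on $H$ and $E$, and positive degree on $D$. The first claim follows from Lemma~\ref{lem:H2}.

The moduli space of curves of class $\gamma$ on $X$ is $\cM\times_{\bar U}\bar X$. It is smooth of dimension $n-3$, because $\bar B$ is general. Its universal curve is the base change of $\cC\to U$ along the flat map $X\to U$, so $N_\gamma$ is pulled back from $V$. The lines avoid $E$, which gives $N_\gamma E=0$. Away from $E$ we have
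\[
c(X)=c(V)\,\frac{1+mH}{1+2mH},
\]
and hence $c_2(X)=c_2(V)+2m^2H^2$ there. By the first equation in \eqref{eq:degrees}, the term $2m^2H^2$ does not contribute to \eqref{eq:mu}. So the meeting number of $X$ is twice that of $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:X}]
It remains to show that $X$ and $X'$ are not deformation equivalent. An equivalence would give a ring isomorphism $\Phi\colon H^*(X';\QQ)\to H^*(X;\QQ)$ compatible with integration, Chern classes, and Gromov--Witten invariants. On each side, the classes $\beta\neq0$ with $c_1\cdot\beta=0$ and $N_\beta\neq0$ are positive multiples of $\gamma$, and include $\gamma$. So $\Phi$ preserves $\gamma$ and $N_\gamma$, and hence the plane $\gamma^\perp=\langle H,E\rangle$. In this plane the annihilator of $N_\gamma$ is $\QQ E$, by Lemma~\ref{lem:cover} and \eqref{eq:degrees}. Thus $\Phi$ preserves $\QQ E$.

Since $E$ lies over a curve in $V$, any product of two classes from $\langle D,H\rangle$ annihilates $E$. If $\alpha\in\langle D,H\rangle+zE$, it follows that
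\[
\int\alpha^2E\cdot HE^{n-4}=z^2\int HE^{n-1},
\]
and the last integral is non-zero. Therefore $\langle D,H\rangle=\{\alpha\in H^2:\alpha^2E=0\}$, and $\Phi$ preserves this plane. So it also preserves $\QQ H$, the intersection of the two planes.

Because $\Phi$ fixes $mH-E$, it fixes $H$ and $E$. Pairing with $\gamma$ shows that $\Phi(D)=D+bH$ for some $b$, and comparing $\int DH^{n-1}$ on the two sides gives $b=0$. Hence the ratio $\int DE^{n-1}\big/\int HE^{n-1}$ is the same on $X$ and $X'$. But its two values are the two ratios in \eqref{eq:slopes}, which differ.
\end{proof}

\section{Jumping Lines}\label{sec:jumping}

We turn to Theorem~\ref{thm:list}. For any sphere $u$ in a tamed manifold $M$, the complex-linear part of $D_u$ makes $u^*TM$ a holomorphic bundle, and $du\colon T_{\PP^1}\to u^*TM$ is holomorphic for this structure. Define
\[
j(u)=h^0\big(u^*TM\otimes\cO(-1)\big)-2.
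\]
For an embedded curve in a complex manifold, $j(u)$ is the dimension of the space of first-order deformations through a fixed point. We will see that a finite list of models bounds $j$, whereas every deformation of $V_n$ on which $H$ is a wall has flopping curves with $j(u)$ at least about $\sqrt n$.

\subsection{A Degeneracy Invariant}

Call a class $\gamma$ with $c_1\cdot\gamma=0$ \emph{unbreakable} for $J$ if it is not a sum of two or more classes of spheres. All spheres of class $\gamma$ are then simple. By Gromov compactness they form a compact space $\cM$, and $\gamma$ remains unbreakable for nearby almost complex structures. Suppose in addition that $J$ is regular, meaning that $D_u$ is surjective for all $u\in\cM$. Then $\cM$ is a closed oriented manifold of real dimension $2n-6$. Let $\pi\colon\cC\to\cM$ be the universal sphere, and $\operatorname{ev}\colon\cC\to M$ the evaluation map.

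Consider the Dolbeault operators of the bundles $u^*TM(-x)$, as $(u,x)$ ranges over $\cC$. They have index zero. As $\cC$ is compact, the family can be replaced by a map between complex vector bundles of equal finite rank which has the same kernels and cokernels. Through $du$, all the kernels contain the rank two bundle with fiber $H^0(T_{\PP^1}(-x))$. Dividing by it gives a bundle map
\begin{align*}
\varphi\colon\cB_0\to\cB_1, && \operatorname{rk}\cB_1-\operatorname{rk}\cB_0=2, && \dim\ker\varphi_{(u,x)}=j(u).
\end{align*}
Put $\cB=\cB_1-\cB_0$, and for $k\geq1$ let
\[
\Delta_k=\det\big(c_{k+2+b-a}(\cB)\big)_{1\leq a,b\leq k}\in H^{2k(k+2)}(\cC)
\]
be the Thom--Porteous class. It is the pushforward of the Euler class of $\operatorname{Hom}(\mathcal S,\cB_1)$ from the Grassmann bundle of $k$-planes $\mathcal S\subset\cB_0$; see \cite[\S14.4]{Fulton}. If $j(u)<k$ for all $u$, then $\varphi$ defines a nowhere vanishing section of that bundle, and so $\Delta_k=0$.

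\begin{lemma}\label{lem:invariance}
For $\alpha\in H^*(M;\QQ)$, the number $\int_\cC\Delta_k\operatorname{ev}^*\alpha$ is the same for all regular $J$ in a given deformation class for which $\gamma$ is unbreakable.
\end{lemma}

\begin{proof}
We express the number through descendant invariants. This is a simple instance of the Riemann--Roch argument of Coates and Givental \cite{Coates-Givental}. Let $\psi$ be the first Chern class of the relative cotangent bundle of $\pi$, and put $\kappa_a(\xi)=\pi_*(\psi^a\operatorname{ev}^*\xi)$. By the index theorem for families, $\operatorname{ch}\cB$ is a universal polynomial in $\psi$, the classes $\operatorname{ev}^*\operatorname{ch}_b(TM)$, and the classes $\pi^*\kappa_a(\operatorname{ch}_b(TM))$. So our number is a universal combination of integrals
\begin{equation}\label{eq:kappa}
\int_\cM\kappa_{a_1}(\xi_1)\cdots\kappa_{a_s}(\xi_s).
\end{equation}
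The space of $s$-pointed stable maps has degree one over the $s$-fold fiber power of $\cC$. Its cotangent line classes differ from the pullbacks of $\psi$ by the divisors where marked points collide. Hence the descendant invariant $\langle\xi_1\psi^{a_1},\dots,\xi_s\psi^{a_s}\rangle_\gamma$ equals \eqref{eq:kappa} plus a universal combination of such integrals with fewer factors. By induction on $s$, the integrals \eqref{eq:kappa} are universal combinations of descendant invariants.
\end{proof}

\subsection{The Invariant of $V_n$}

\begin{lemma}\label{lem:positive}
Suppose that $d=n-3-k(k+2)\geq0$. For the complex structure of $V=V_n$ and the class $\gamma$ of the flopping lines,
\[
\int_\cC\Delta_k\operatorname{ev}^*(DH^d)>0.
\]
\end{lemma}

\begin{proof}
The normal bundle of the line $\PP(\Lambda)\times\{y\}$ in $V$ is the kernel of a surjection
\[
\big((\CC^{n+1}/\Lambda)\otimes\cO(1)\big)\oplus\cO^n\longrightarrow\cO(1)^{n-1}\oplus\cO(2).
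\]
Twist by $\cO(-1)$ and take cohomology. We see that, up to tensoring with line bundles, $\varphi$ may be taken to be the map
\begin{align}\label{eq:phi}
\CC^{n+1}/\Lambda\longrightarrow\CC^{n-1}\oplus\Lambda^*, && v\longmapsto\big(l_y(v),\,q_y(v,\cdot)\big).
\end{align}
As the equations of $V$ vary subject to containing a given line, \eqref{eq:phi} ranges over all linear maps. So for general $V$ the locus $\cM_k\subset\cM$ where $j\geq k$ is empty or has pure dimension $d$. By the Thom--Porteous formula, $\Delta_k$ is represented by a cycle with positive multiplicity on every component of $\pi^{-1}(\cM_k)$. The class $D$ has degree one on the fibers of $\pi$, and $H$ is nef. It is therefore enough to show that the image of $\cM_k$ in $\PP^n$ has dimension at least $d$.

Let $T$ be the set of pairs $(l,q)$ for which there are subspaces $\Lambda\subset W\subset\ker l$, of dimensions $2$ and $k+2$, with $q(\Lambda,W)=0$. The image of $\cM_k$ consists of the points $y$ with $(l_y,q_y)\in T$. The set $T$ is the image of a vector bundle over a flag variety under a proper map, so it is closed and irreducible. It contains the pairs for which $\dim\ker l=k+2$ and $q|_{\ker l}$ has corank two. Its codimension is thus at most $k(k+2)+3=n-d$. The preimage of $T$ under the polynomial map $y\mapsto(l_y,q_y)$ on $\CC^{n+1}$ is a cone which contains the origin, so it has dimension at least $d+1$. This is what we needed.
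\end{proof}

\begin{proposition}\label{pro:jumping}
Let $n\geq k(k+2)+3$, and let $(M,J)$ be a deformation of $V_n$ on which $\gamma$ is unbreakable. Then some sphere $u$ of class $\gamma$ has $j(u)\geq k$.
\end{proposition}

\begin{proof}
Suppose not. By Gromov compactness and upper semicontinuity of $j$, every structure $J'$ close to $J$ also has $\gamma$ unbreakable and $j<k$ on all spheres of class $\gamma$. These spheres are simple, so $J'$ can be chosen regular \cite[Chapter~3]{McDuff-Salamon}. Then $\Delta_k=0$ for $J'$, contradicting Lemmas~\ref{lem:invariance} and~\ref{lem:positive}.
\end{proof}

\subsection{Bounding the Models}

\begin{lemma}\label{lem:bounded}
Given a local model $(Y\to\bar Y,A)$, the number $h^0(u^*TY\otimes\cO(-1))$ is bounded as $F$ ranges over the fibers and $u$ ranges over the non-constant maps $\PP^1\to F$ of least $A$-degree.
\end{lemma}

\begin{proof}
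We may assume that $\bar Y$ is affine. As $Y\to\bar Y$ is birational, $A^{-1}$ then has a non-zero section, with divisor $G$ say. For small rational $\varepsilon>0$ the pair $(Y,\varepsilon G)$ is log terminal, and $-(K_Y+\varepsilon G)$ is relatively numerically equivalent to $\varepsilon A$. In this situation Kawamata's theorem \cite{Kawamata:length} states that each component of the exceptional locus is covered by contracted rational curves on which $-(K_Y+\varepsilon G)$ has degree at most $2\dim Y$. By specialization, every positive-dimensional fiber contains such a curve. The maps $u$ in the statement therefore have bounded $A$-degree. They lie in a scheme of finite type, on which $h^0$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Choose $k\geq1$ such that the bound in Lemma~\ref{lem:bounded} is less than $k+2$ for every model in $\mathcal L$, and let $n\geq k(k+2)+3$. Suppose that $H$ is a wall of the stated kind on a deformation $(M,J)$ of $V_n$.

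Since $N_\gamma\neq0$, the class $\gamma$ has positive area for every taming form. So every contracted sphere has class a positive multiple of $\gamma$. As $H$ is non-negative on all spheres, $\gamma$ is unbreakable. Proposition~\ref{pro:jumping} provides a sphere $u$ of class $\gamma$ with $j(u)\geq k$. It lies in a fiber $F$ of a model $Y$. The pseudoholomorphic submersion gives an exact sequence of holomorphic bundles
\[
0\to u^*TY\to u^*TM\to\cO^{\,n-\dim Y}\to0,
\]
so $h^0(u^*TY\otimes\cO(-1))\geq k+2$. Every rational curve in $F$ is a contracted sphere. Thus $u$ has the least area among them, and hence the least $A$-degree. By the choice of $k$, the model $Y$ is not in $\mathcal L$. Nor is it the ordinary model with $r=1$, for which this $h^0$ equals $2$.

So $Y$ is an ordinary or Mukai model with $r\geq2$. Let $P\subset F=\PP^r$ be a plane, with hyperplane class $h$. For both models $c(M)|_P=(1-h^2)^{r+1}$, which gives $c_2(M)\cdot P=-(r+1)<0$. On the other hand $H|_P=0$, so \eqref{eq:numbers} gives $c_2(M)\cdot P=D^2\cdot P\geq0$. This contradiction completes the proof.
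\end{proof}

\end{document}
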